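\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\O{\mathcal O}\def\N{\mathcal N}
\def\m{\mathfrak m}\def\ff{\mathfrak f}\def\p{\partial}\def\e{\varepsilon}
\def\g{\gamma}\def\G{\Gamma}\def\l{\lambda}\def\o{\omega}\def\k{\kappa}
\def\Sk{\operatorname{Sk}}\def\tr{\operatorname{tr}}\def\ord{\operatorname{ord}}
\def\tC{\widetilde C}\def\cM{\check M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}

\title{\bf Families of skew-symmetric matrices\\ of odd size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the simple singularities of complex skew-symmetric matrix families of odd size, for all sizes and all numbers of parameters. Together with the even-size theorem of Bruce, Goryunov and Haslinger, this completes the classification of simple skew-symmetric families. In three or more parameters our list is also that of the simple Gorenstein singularities of codimension three. Two features of the even case are lost: simplicity within a fixed matrix corank does not imply simplicity, and a simple family need not be quasi-homogeneous.
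\end{abstract}

Simple matrix families were classified by Bruce \cite{B} in the symmetric case and by Bruce and Tari \cite{BT} for arbitrary square matrices. In the skew-symmetric case, Haslinger \cite{H} treated two-parameter $4\times4$ families. Bruce, Goryunov and Haslinger \cite{BGH} then settled every even size, showing that each simple family is a suspension of a simple square family of half the size.

In odd size the rank first drops in codimension three, and the Pfaffian function is replaced by an ideal. Size 3 is the classical contact classification of maps to $\CC^3$; see Giusti \cite{G}. For larger odd sizes we know only of partial results. Necessary dimensional conditions, and normal forms for 1-jets of corank 0 and 1, are announced in \cite{An}. Families with a parity symmetry are studied in \cite{AA}. Stevens \cite{S} classified the simple parametrisations of curves and conjectured that they give the simple curves; we work with flat deformations and do not use his list.

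This paper classifies the simple families of every odd size $n\ge5$. Families in few parameters are handled through their Pfaffian ideals. Families in many parameters are presented by equations, and we localise the problem at the degenerate members of a linear system of skew forms. This is modelled on Tjurina's treatment of rational triple points \cite{Tj}. The dimension counts and the use of dual linear systems follow \cite{B,BT,BGH}.

Section \ref{Seq} fixes the equivalence, and Section \ref{Sknown} lists the known results that we use. Section \ref{Scon} introduces the constructions and states the main result, Theorem \ref{Tmain}. Section \ref{Sdim} restricts the linear part of a simple family, and Section \ref{Sred} completes the proof. Section \ref{Seven} compares the two parities.

\section{Matrix equivalences}\label{Seq}

Let $n$ be odd, $N=n(n-1)/2$, and let $\Sk_n$ be the space of skew-symmetric $n\times n$ matrices. Holomorphic germs $M_1,M_2:(\CC^s,0)\to\Sk_n$ are \emph{equivalent} if $M_1\circ\varphi=A^\top M_2A$ for a diffeomorphism germ $\varphi$ and a germ $A$ with values in $GL_n$. Every germ is equivalent to a direct sum of constant blocks $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and a germ vanishing at $0$. We discard the constant blocks; the remaining size is the \emph{matrix corank}.

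Let $T^1(M)$ be the quotient of $\O_s\otimes\Sk_n$ by the submodule generated by the $\p M/\p x_i$ and all $\xi M+M\xi^\top$, and let $\tau=\dim T^1(M)$. This number is finite exactly when $M$ is transversal to the rank strata off the origin. Then $M$ is finitely determined and has a versal deformation \cite{D}. The germs occurring at the points of a small representative of that deformation are called \emph{nearby}. We call $M$ \emph{simple} if $\tau<\infty$ and the nearby germs form finitely many classes. We use four standard principles.
\begin{itemize}
\item Countably many nearby classes suffice for simplicity.
\item A limit of non-simple germs is not simple. Hence an irreducible family is excluded once its general members have a modulus.
\item A connected family is trivial if its velocity vanishes in $T^1$, either holomorphically in the parameter or with $\tau$ constant. If the velocity is generically non-zero in $T^1$, there is a modulus.
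\item Higher terms can be reduced, degree by degree, to any monomials that span $T^1$ of the linear part.
\end{itemize}

Suppose $M(0)=0$ and $dM(0)$ has rank $r$. Put $c=N-r$ and $m=s-r$. Then $M$ is the projection to $\Sk_n$ of a manifold $\{f=0\}\subset\Sk_n\times\CC^m$, where $f=(f_1,\dots,f_c)$ is a function of $(X,z)$ with linear part $\ell=\ell(X)$. Any submersion $f$ presents a germ in this way. The module $T^1(M)$ is the quotient of $\bigoplus\O e_i$ by the elements
\[
f_ie_j,\qquad \p f/\p z_i,\qquad R_{pq}=\sum_jX_{qj}\,\p f/\p X_{pj}.
\]
For $\l\in\PP^{c-1}$ we regard $\ell_\l=\sum\l_i\ell_i$ as a skew form on $\CC^n$, with kernel $K_\l$. The submaximal Pfaffians of $\ell_\l$ define a scheme $\G\subset\PP^{c-1}$, supported where $\dim K_\l\ge3$. We put $F=\sum\l_if_i$.

\section{Known simple classifications}\label{Sknown}

\emph{Functions} \cite{AGV}. The contact-simple singular functions are those of types ADE. Every other singular function deforms to a family with a modulus. A function $\phi(t,w)$ with boundary $w=0$ and finite codimension is either equivalent to one of
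\begin{equation}\label{Ebd}
w,\quad t,\quad t^\nu+w\ (\nu\ge2),\quad t^\nu+tw\ (\nu\ge3),\quad t^2+w^k\ (k\ge2),\quad t^3+w^2,
\end{equation}
or lies in $(t,w)^3$ or $(t^2,w)^2$. General members of these two ideals have a modulus.

\emph{Complete intersections} \cite{G}. The contact-simple germs $\CC^m\to\CC^2$ are known. A germ $\CC^3\to\CC^3$ with zero 1-jet is not simple.

\emph{Pencils} \cite{T}. A pencil of skew forms is a direct sum of Kronecker blocks of odd size and Jordan blocks of even size.

\emph{Gorenstein ideals} \cite{BE}. Every Gorenstein ideal of codimension 3 in a regular local ring is generated by the submaximal Pfaffians of an odd skew-symmetric matrix, which is the middle map of a resolution. Flat deformations are given by deformations of the matrix. The ideal determines the class of $M$. Indeed, a skew variation $\dot M$ annihilated by the row of Pfaffians has the form $MC$, and so equals $\frac12(MC+C^\top M)$.

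\emph{Almost stretched algebras} \cite[Theorems 3.1 and 4.1]{EV}, the stretched case being due to Sally. An Artinian Gorenstein algebra of embedding dimension 3 with $\dim\m^2/\m^3\le2$ is isomorphic to $\O_3/(xz,yz,f_1,f_2,z^2-\sigma)$. Here $\O_2/(f_1,f_2)$ is a complete intersection in $x,y$ with socle $\sigma$.

\section{Constructions of simple families}\label{Scon}

\subsection{The constructions}

\emph{Plane ideals.} Let $I\subset\O_2$ have finite colength and $p+1$ minimal generators. Let $\cM$ be its $(p+1)\times p$ Hilbert--Burch matrix, and $E=\O_2^p/(\text{rows of }\cM)$. For $\pi\in\Lambda^2E$, represented by a skew matrix, put
\[
M(I,\pi)=\begin{pmatrix}0&\cM\\-\cM^\top&\pi\end{pmatrix}.
\]
Its matrix corank is $2p+1-\operatorname{rk}\pi(0)$. In the last row of Table 1, $\Lambda^2E$ is identified with the socle of $\O_2/I$.

\begin{center}
Table 1. Two parameters.\\[3pt]\small
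$\begin{array}{c|l|l}
p&I&\pi\\\hline
1&(x,y^a);\ (xy,x^a+y^b),\ a,b\ge2;\ (x^2+y^3,y^a),\ a\ge3;\ (x^2,y^4);&0\\
&(x^2+y^3,xy^a),\ a\ge2;\ (x^2+y^a,xy^2),\ a\ge4&\\\hline
2&(xy,x^a,y^b),\ a,b\ge2;\ (x^2+y^3,xy^a,y^b),\ a\ge2,\ b=a+1,a+2;&1,\ 0\\
&(x^2+y^a,xy^2,y^{a+1}),\ a\ge4;\ (x^2,xy^3,y^4);\ (x^3,xy^2,y^3);&\\
&(x^3+y^a,x^2y,xy^2),\ a=3,4,5;\ (x^3,x^2y+y^4,xy^2)&\\\hline
2&(x^2,xy^2,y^a),\ a\ge4;\ (x^2,xy^3,y^5);\ (x^2+y^4,xy^3,y^5)&1,\ y,\ 0\\\hline
3&(x^3,x^2y,xy^2,y^a),\ a=3,4,5&0,\ xy,\ x^2,\\
&&y^{a-1},\ x^2+y^{a-1}
\end{array}$
\end{center}

\emph{Adding a square.} Consider the skew matrix with upper triangle
\begin{equation}\label{Emat}
\begin{pmatrix}0&x&y&0&0\\&0&z&a_1&a_2\\&&0&b_1&b_2\\&&&0&z'\\&&&&0\end{pmatrix}.
\end{equation}
Given $f_i=xb_i-ya_i\in\m^2\subset\O_2$, denote by $(f_1,f_2)^\#$ the germ (\ref{Emat}) with $z'=z$. Its Pfaffians generate the almost stretched ideal above.

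\emph{Curves.} For a Gorenstein curve $C\subset\CC^4$ of multiplicity 5, let $\tC$ be the blow-up of the origin and $\G$ its exceptional divisor. The \emph{exponents} of $C$ are the orders of the conductor on its branches.

\emph{Suspensions of pairs.} A \emph{pair} $(g,h)$ consists of functions $g(y_1,y_2,z)$ and $h(z)$, $z\in\CC^m$. It is considered up to isomorphism of the flag
\[
Y=\{g=0\}\ \supset\ W=\{g=y_1=y_2=h=0\}.
\]
For odd $n\ge5$, its \emph{suspension} is presented by
\begin{equation}\label{Esus}
f=(X_{45}+X_{67}+\dots+X_{n-1,n}+g,\ \ X_{12}+X_{34}+\dots+X_{n-2,n-1}+h),
\end{equation}
where $y_i=X_{i3}$. In the following list, either $\rho=2$, or $\rho=3$ and one of the $z$-coordinates has been renamed $y_3$, with $h=y_3$.
\begin{itemize}
\item[(a)] $(y_2+\g_1(z),\g_2(z))$, where $(\g_1,\g_2)$ is a contact-simple germ.
\item[(b)] $g=g_0(z)+y_1z_1+\dots+y_bz_b+\g(y_{b+1},\dots,y_\rho)$. Here the Hessian of $g_0$ has kernel spanned by the first $b$ axes, and $\g$ is ADE, or absent if $b=\rho$. If $\rho=3$, then $g_0$ is ADE in any number of variables, possibly none. If $\rho=2$, then $(g_0,h)$ is as follows.
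\begin{itemize}
\item $m=0$: $(0,0)$.
\item $m=1$: $(z^a,0)$ or $(0,z^a)$, $a\ge2$.
\item $m=2$: $(z_2^2,z_1^2)$, $(z_2^2,z_1^3)$, or, in either order, $(z_1z_2,z_1^a+z_2^{a'})$, $(z_1^3+z_2^2,z_1^{a+1})$ or $(z_1^3+z_2^2,z_1^az_2)$, with $a\ge a'\ge2$.
\end{itemize}
\item[(c)] $g=\sum y_i^2+z_1^3+\sum_{i\ge2}z_i^2$. Here $\rho=3$; or $\rho=2$, $m=1$, $h=0$; or $\rho=2$, $m=2$, and $h=z_1^{a+1}$ or $z_1^az_2$, $a\ge1$.
\item[(d)] $(y_1^2+y_2^2+z^a,z^2)$, with $m=1$ and $a\ge3$.
\end{itemize}

\emph{Residual functions.} Let $P\in\G$ have $\dim K_P=3$. Write $F$ in affine coordinates $t_i$ near $P$. Allow congruences of $X$ and changes of $(t,z)$ depending on all the variables, and multiplication by units. The usual Morse lemma argument splits $F$ as
\[
F\sim X_{45}+\dots+X_{n-1,n}+\Phi_P(t,x,z),\qquad x=(X_{23},X_{13},X_{12}).
\]
If $m=0$ and $\G$ is curvilinear of length $\nu$ at $P$, it splits further:
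\[
\Phi_P\sim t_1x_1+\dots+t_{c-2}x_{c-2}+\Psi_P(t,w),\qquad \Psi_P\equiv t^\nu w_1\bmod (w)^2,
\]
with $t\in\CC$ and $w\in\CC^{5-c}$. We call $\Psi_P$ the \emph{residual function}. It is defined up to contact equivalence preserving the line $w=0$.

\begin{center}
Table 2. Residual functions of type ADE.\\[3pt]\small
$\begin{array}{c|l}
c&\Psi\\\hline
4&w\phi,\text{ with }\phi\ne w\text{ from (\ref{Ebd})}\\\hline
3&tw_1+w_2^k,\ k\ge2;\quad w_1\phi(t,w_1)+w_2^2,\text{ with $\phi$ from (\ref{Ebd}) and }\nu=2,3;\\
&t^\nu w_1+w_1w_2+t^kw_2,\ k>\nu\ge2;\quad t^\nu w_1+w_1^2+tw_2^2,\ \nu\ge2;\quad t^2w_1+w_1^2+w_2^3\\\hline
2&tw_1+\g(w_2,w_3),\ \g\text{ of type ADE};\\
&\nu=2:\ uv-\g(t,w),\text{ with the line }w=0,\ v=t^2,\ u=\g(t,0)/t^2,\text{ where}\\
&\g=w^2+t^{k+1},\ t^2w+w^k,\ tw^2+t^{k+1}\ (k\ge3),\ w^3+t^4,\ w^3+t^3w,\ w^3+t^5
\end{array}$
\end{center}

\subsection{$\Sk$-simple classification}

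\begin{theorem}\label{Tmain}
Let $n\ge5$ be odd. A germ $(\CC^s,0)\to(\Sk_n,0)$ is simple if and only if it is equivalent to one of the following.

{\rm(1)} $s=1$: $x^{a_1}J\oplus\dots\oplus x^{a_k}J\oplus(0)$.

{\rm(2)} $s=2$: a germ $M(I,\pi)$ from Table 1 of matrix corank $n$.

{\rm(3)} $n=5$, $s=3$: $(f_1,f_2)^\#$, where $(f_1,f_2)$ is one of
\[
(xy,x^2+y^b),\ b\ge2;\quad(xy,x^3+y^b),\ b=3,4,5;\quad(x^2,y^3);\quad(x^2+y^a,xy^2),\ a=3,4.
\]

{\rm(4)} $n=5$, $s=4$: the matrix of a curve of multiplicity 5 of one of the following kinds. In each case $(\tC,\G)$ determines the curve.
\begin{itemize}
\item[\rm(i)] $\tC$ is smooth. This gives one curve for each partition of 5.
\item[\rm(ii)] $(\tC,\G)$ consists of the curve $u^2=v^k$, $k\ge2$, with the divisor $v=0$, and three smooth branches with reduced divisors.
\item[\rm(iii)] $\tC$ has one singular point, a node or a cusp, and the exponents of $C$ are neither all divisible by 3 nor all divisible by 4.
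\end{itemize}

{\rm(5)} $s\ge N-2$: the suspension of one of the pairs {\rm(a)--(d)}.

{\rm(6)} An immersion whose scheme $\G$ is finite and curvilinear, has only points of corank 3, and has all residual functions of type ADE. The possibilities are:
\begin{itemize}
\item[] any $n$, $s=N-2$, and $\G$ of length $2$;
\item[] $n=5$, $s=7$, and $\G$ of length at most $3$;
\item[] $n=5$, $s=6$, and $\G$ of length $5$.
\end{itemize}
Every collection of functions from Table 2 with the stated total $\sum\nu$ is realised by exactly one class.

{\rm(7)} $n=5$, $s=8$: the germ presented by
\begin{equation}\label{E8}
f=(X_{23}+X_{45}+h_1(z),\ X_{12}+X_{34}+h_2(z),\ X_{15}+g(w,z)),\qquad w=X_{24},
\end{equation}
where $(h_1,h_2,g)$ is one of
\[
\begin{array}{l}
(z^k,z^l,w),\ (z^k,z^l,wz),\quad 2\le k\le l\le2k;\qquad (z^2,z^l,w^2+z^k),\quad k\ge3,\ l=2,3,4;\\
(0,0,z^2+w^k),\ k\ge2;\qquad(0,0,wz+z^k),\ k\ge3;\qquad(0,0,w^2+z^3).
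\end{array}
\]
\end{theorem}

Parts (1) and (2) also hold for $n=3$. We have not removed repetitions from the lists of normal forms.

\begin{corollary}
Simple germs $(\CC^s,0)\to(\Sk_n,0)$ exist exactly for $s\ne5$ when $n=5$, for $s\le2$ or $s\ge19$ when $n=7$, and for $s=1$ or $s\ge N-2$ when $n\ge9$ is odd.
\end{corollary}

\section{Dimensional constraints for $\Sk$-simplicity}\label{Sdim}

\subsection{Linear systems of skew forms}

\begin{lemma}\label{Llin}
Let $\G$ be finite, with $\dim K_P=3$ at its points.

{\rm(a)} A pencil is the sum of one Kronecker block and one Jordan block for each point of $\G$. It is determined by $\G\subset\PP^1$.

{\rm(b)} For a net on $\CC^5$ we may take $\ell_1=X_{23}+X_{45}$ and $\ell_2=X_{12}+X_{34}$. Then either $\ell_3$ vanishes on the span $B$ of the basis vectors $1,3,5$, or it is one of
\[
X_{15}+X_{24},\qquad X_{15},\qquad X_{13}+X_{24},\qquad X_{13}.
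\]
In these four cases $\G$ is respectively empty, one point, two points, or a double point. If $\ell_3|_B=0$, then $\G$ has length 3, and when curvilinear it determines the net.

{\rm(c)} For a web on $\CC^5$, the scheme $\G$ is Gorenstein of length 5. The abstract scheme determines the web, and its automorphisms lift to symmetries of the web.
\end{lemma}

\begin{proof}
Part (a) is the Kronecker classification. In (b), a line missing $\G$ is a Kronecker pencil. Let $A$ be spanned by the vectors $2,4$. Modulo the pencil, $\ell_3$ has components $(q,P,a)$ on $\Lambda^2B$, $A\otimes B$, $\Lambda^2A$. They are binary forms of degrees $2,3,0$. The stabiliser of the pencil contains $SL_2$, two scalings, and the binary cubics $\g$, which act by
\[
P\mapsto P+[q,\g],\qquad a\mapsto a+\langle P,\g\rangle+\text{a term linear in }q.
\]
If $q\ne0$ we obtain the four listed forms or $X_{13}+X_{25}$. A signed permutation turns the last net into the first. If $q=0$ and $P\ne0$, we remove $a$, and the $A\times B$ block is the Hilbert--Burch matrix of a curvilinear $\G$. If $q=P=0$, then $\G$ is the first neighbourhood of a point.

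In (c), $\G$ is arithmetically Gorenstein. It is therefore embedded by the kernel of a generator of $\o_\G$. All generators differ by units, and \cite{BE} applies.
\end{proof}

\begin{lemma}\label{Lcurve}
Let $\ell:\CC^c\to\Sk_5$ be linear, with $c=3$ or $4$ and $\G$ infinite. Then $\ell$ is a limit of systems for which $\G$ is smooth along a rational normal curve $D$ of degree $k\le3$. The cokernel $\N$ of $N_{D/\PP^{c-1}}(-1)\to\Lambda^2K^*|_D$ is a bundle of rank $5-c$ and degree $2$. All its sections come from constant skew forms.
\end{lemma}

\begin{proof}
If $\G$ contains no line, it contains a conic, a twisted cubic, or an irreducible intersection of two quadrics. In the last case the Pfaffians span only a pencil. Coprime quadrics have no linear syzygy, so two columns of $\ell$ vanish, and then so do all the Pfaffians, a contradiction.

Rational curves of given degree in $Gr(2,5)$ form an irreducible family, so we may take $D$ and $\ell$ general. The two bundles have degrees $2k$ and $2k-2$. For $k\le2$ we have $K^*=\O(1)^k\oplus\O^{3-k}$, and $\CC^5\to H^0(K^*)$ is onto. The claims follow from global generation and from $H^1(N_D(-1))=0$. For $k=3$ take $\ell_t=(u_0+tu_1)\wedge(v_0+tv_1+t^2v_2)$. Then $\G=D$, and $H^0(\N)=\Lambda^2\langle v_0,v_1,v_2\rangle$.
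\end{proof}

\subsection{A divergence identity}

An infinitesimal symmetry of $\ell$ is a pair $(\xi,\alpha)\in\mathfrak{gl}_n\oplus\mathfrak{gl}_c$ with $\xi\ell=\alpha\ell$. In an affine chart put $F_0=\ell_c+\sum t_i\ell_i$. The symmetry gives a vector field $\sigma=\theta+\xi$ on $(t,X)$-space with $\sigma F_0=\k(t)F_0$. For any local field with this property, with $\xi$ allowed to depend on $t$, define
\[
\Delta(\sigma)=\operatorname{div}\theta+2\tr\xi-c\k.
\]
For a global symmetry, $\operatorname{div}\theta=c\k-\tr\alpha$. Hence \emph{$\Delta$ is the constant $2\tr\xi-\tr\alpha$.}

A symmetry $\dot t=\theta(t)$, $\dot w=A(t)w$ of $t^\nu w_1$ extends to $F_0$: we scale the split-off terms by $\k$. Along $\G$ this gives
\begin{equation}\label{Ediv}
\Delta=\theta'+\tr A+(n-5)\k+\theta u'/u,
\end{equation}
where the unit $u$ accounts for the change to split coordinates.

Put $\Lambda_P=\Lambda^2K_P\cap\ker\ell$. The restriction $q_P$ of the quadratic part of $F$ to $\Lambda_P\oplus\CC^m$ is an invariant of the 2-jet, because the $R_{pq}$ and $f_ie_j$ contribute nothing to it. At a reduced point of $\G$, the trace of a symmetry on the coordinates of $\Lambda_P$ is
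\begin{equation}\label{Etr}
\Delta-(n-4)\k(P).
\end{equation}

\subsection{The constraints}

\begin{prop}\label{Pdim}
Let $M$ be simple, with $n\ge7$, $s\ge3$, or with $n=5$, $s\ge5$. Then $\dim K_P=3$ on $\G$, and one of the following holds:
\begin{itemize}
\item[\rm(i)] $c\le2$ and $\G$ has length at most 1;
\item[\rm(ii)] $m=0$, and $n,s,\G$ are as in Theorem \ref{Tmain}(6);
\item[\rm(iii)] $n=5$, $c=3$, $m=1$, and $\G$ has length at most 1.
\end{itemize}
\end{prop}

\begin{proof}
The inequality $r(N-r)\le n^2-1$ fails for $n\ge7$, $3\le r\le N-3$, and for $n=r=5$. Germs of smaller rank deform to these ranks. So $c\le2$, or $n=5$ and $c\le4$.

Suppose $\dim K_P\ge5$. For a general such germ, $q_P$ gives a quadratic form in at least 9 variables. This form has moduli under $GL_5\times\CC^*$.

Let $m\ge1$. The quadratic part of $F|_{X=0}$ has a discriminant hypersurface in $\PP^{c-1}$. For $c=4$, a general $\G$ consists of five points, so this hypersurface has moduli. For $c=3$ and $m\ge2$ it has at least 5 parameters, whereas a general net has only 3 projective symmetries.

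Next let $m\ge1$, $c\le3$, and let $\G$ have length at least 2. We may assume that $\G$ is two reduced points $P_1,P_2$. The discriminant marks a third point on their line. So symmetries preserving these data have $\k(P_1)=\k(P_2)$. By (\ref{Etr}), the ratio of the discriminants of $q_{P_1}$ and $q_{P_2}$, after the $z$-variables are split off, is a modulus. The same modulus appears for $m=0$, $c=2$, and $\G$ finite of length at least 3, since we may take $\G$ reduced.

Let $m=0$ and $\G$ be infinite. For $c=3,4$, apply Lemma \ref{Lcurve}. The forms $q_P$ give an arbitrary section of $S^2\N(1)$. Its discriminant has degree $4+k(5-c)\ge5$, so it has moduli. For $c=2$ the pencil has three Kronecker blocks. The same argument applies to $\N=\Lambda^2K^*$ and gives degree $2n-3$.

Finally, let $\G$ be finite but not curvilinear. For a general such germ, $\Phi_P$ is stably equivalent to a function with principal part $\sum x_iq_i(t_1,t_2)+Q(x)$. Here the $q_i$ and $Q$ are quadratic, and there are two or three $x_i$. Eliminating $x$ leaves a binary quartic whose cross-ratio varies with $Q$.
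\end{proof}

\section{Reduction to the normal forms}\label{Sred}

\subsection{One- and two-parameter families}\label{S2}

For $s=1$, elimination from an entry of least order gives the forms (1). There are countably many of them, so all are simple.

Let $s=2$, and let $I$ be the Pfaffian ideal. It has finite colength. The syzygy module $S$ of the Pfaffians is free of rank $n-1$. Off the origin, $M$ is a non-degenerate section of $\Lambda^2S$, and by Hartogs' theorem it is so everywhere. Its inverse in $\Lambda^2S^*$ maps to an element $\pi\in\Lambda^2E$, where $E=\operatorname{Ext}^1(I,\O)$.

The non-degenerate lifts of $\pi$ form a connected set. If $j:S\to\O^n$ is the inclusion, each $\chi:\O^n\to S$ gives an infinitesimal automorphism $(j\chi,\chi j)$ of the resolution. By non-degeneracy these produce every variation of the lift. Hence $M$ is equivalent to $M(I,\pi)$, up to constant blocks, and $\pi$ matters only up to a unit.

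Give $x,y$ the weights $2,1$, and let $\ff_j$ be the ideal of weight at least $j$. It depends only on the direction $x=0$. Consider two closed conditions on the jet of $M$:
\begin{itemize}
\item[(N1)] $I\subset\m^3$ and $\dim(I+\m^4)/\m^4\le2$;
\item[(N2)] for some direction, $I\subset\ff_4$ and $\dim(I+\ff_6)/\ff_6\le3$.
\end{itemize}
We show that each excludes simplicity, and that all other germs are in Table 1. Since the table is countable, this proves (2).

We first list the ideals with cubic part $\langle x^3,x^2y,xy^2\rangle$. A change $x\mapsto x+\varphi(y)$ puts $xy^2$ into $I$. Multiplying the other two generators by $y$ then shows that
\begin{equation}\label{Eord3}
I=(x^3+\alpha y^{a-1},\ x^2y+\beta y^{a-1},\ xy^2,\ y^a),\qquad a\ge4,
\end{equation}
with $\alpha=\beta=0$ if $a=4$. We can normalise $(\alpha,\beta)$ to $(1,0)$, $(0,1)$ or $(0,0)$. Condition (N2) holds exactly when $a\ge7$, or $a=6$ and $\alpha=0$.

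\emph{Non-simplicity.} There are two irreducible families with a modulus. One is $(\text{two cubics})+\m^4$. The other consists of the ideals $(f_4,g_5)+\ff_6$ of colength 9, where subscripts denote weights. Its general member is $(x^2-y^4,(x-\l y^2)y^3,y^6)$, and the cross-ratio of $\pm1,\l,\infty$ is a modulus. General members of both families have three generators. An ideal satisfying (N1) or (N2) is contained in a member of one of them.

If $p\le2$, we perturb $\pi$ to obtain a $3\times3$ germ, that is, a triple of generators of $I$. We then perturb the triple into generators of a general member of the family.

If $p\ge4$, perturbing $\cM$ gives the ideal $\m^4$. This is the limit under homothety of any length 10 scheme that lies on no cubic. Take a member of the first family together with two general points.

Let $p=3$. Under (N1), the Kronecker classification shows that the linear part of $\cM$ is a limit of pencils that drop rank at two points. Such matrices form an irreducible family containing the matrix of $(x^4,x^2y,xy^2,y^4)$. Its general ideal therefore has the least possible colength 8, and lies in the first family. Under (N2) alone, $I$ is (\ref{Eord3}) with $\alpha=\beta=0$ and $a\ge6$. It deforms to the case $a=6$, which lies in the second family.

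\emph{The remaining ideals.} If $I$ contains a smooth curve, a node or a cusp, we list the ideals of that curve. In $\CC\{t^2,t^3\}$ they are $(t^a)$ and $(t^a,t^{a+1})$, up to reparametrisation.

Otherwise suppose $I$ has order 2. Then $I\subset\ff_4$, and it contains some $f=x^2+\cdots$. Reduce the other generators modulo $f$.
\begin{itemize}
\item If one of them contains $xy^2$, we make it equal to $xy^2$. Then $I=(x^2+y^a,xy^2,y^b)$, where only $b=a,a+1,a+2$ matter.
\item If none does, but one contains $y^4$, then $I$ contains a copy of $(x^2,y^4)$, and the only possible further generator is $xy^3$.
\item Otherwise the failure of (N2) gives $I=(f)+\ff_5$, with $f=x^2$ or $x^2+y^4$.
\end{itemize}
If $I$ has order 3, it is $\m^3$, or its cubic part is apolar to one of the three types of binary cubic. This gives $(x^3+y^3,x^2y,xy^2)$, $(x^3,xy^2,y^3)$ and (\ref{Eord3}).

For $p=2$ we have $\Lambda^2E=\O/(\text{entries of }\cM)$, which is $\CC$ or $\CC[y]/y^2$ as indicated in the table. For $p=3$ the relations in $E$ are
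\[
y\e_1=0,\quad x\e_1=y\e_2,\quad x\e_2=y^{a-2}\e_3,\quad x\e_3=0.
\]
They give $\m\Lambda^2E=0$. So, up to a character, $\Lambda^2E$ is the socle $\langle x^2,xy,y^{a-1}\rangle$. Scalings and the changes $y\mapsto y+\alpha x$, $x\mapsto x+\beta y^{a-2}$ give the listed values of $\pi$.

\subsection{Maps from $\CC^3$ to $\Sk_5$}

Let $L$ be the linear part of $M$, let $\G\subset\PP^2$ be its Pfaffian scheme, and let $\mathcal A$ be the Pfaffian algebra of $M$.

If $L$ vanishes on a $3\times3$ block, add a constant to the complementary $2\times2$ block. This gives a germ $\CC^3\to\CC^3$ with zero 1-jet, which is not simple. The case where $\G$ is a smooth conic is of this kind. Indeed, three general decomposable forms vanish on the span of the pairwise intersections of their kernels, and the property is closed.

If $\G$ contains a line, we may take $m_{12}=x$, $m_{13}=y$, $m_{45}=z$, with the other entries in $(z)+\m^2$. Column operations put $m_{14}$ and $m_{15}$ into $(z)+\m^3$. Adding a constant to $m_{23}$ gives a plane complete intersection satisfying (N1).

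In the remaining cases, Lemma \ref{Llin}(b) shows that the Pfaffians of $L$ span at least four dimensions. So $M\sim(f_1,f_2)^\#$ by Section \ref{Sknown}, and $f_1$ or $f_2$ has order 2. Putting $m_{14}=\e$ in (\ref{Emat}) and eliminating $z$ gives the plane ideal
\[
(xf_1+\e^2a_2,\ yf_1+\e^2b_2).
\]
It satisfies (N1) if $f_2\in\m^4$. It satisfies (N2) for $(f_1,f_2)=(xy,x^3+y^b)$, $b\ge6$. Adding $\e xy$ to the first generator of $(x^2+y^a,xy^2)$ turns this ideal into $(xy,x^3+y^{a+1})$. Only the ideals in (3) remain.

For these, $\dim\mathcal A/\m^3\le6$. Moreover, either $\dim\mathcal A/\m^4\le6$, or $\dim\mathcal A/\m^4\le7$ and $\dim\mathcal A\le9$. These bounds pass to nearby algebras. A nearby algebra of embedding dimension 3 is then $(f_1,f_2)^\#$ with $(f_1,f_2)$ from Table 1. A plane complete intersection satisfying (N1) has $\dim\mathcal A/\m^4\ge8$. One satisfying (N2) has $\dim\mathcal A/\m^4\ge7$ and length at least 10. So neither is nearby, and (3) follows.

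\subsection{Maps from $\CC^4$ to $\Sk_5$}

The Pfaffians define a reduced curve $C$. Let $\G\subset\PP^3$ be the scheme of the linear part. If $\G$ is infinite, apply Lemma \ref{Lcurve}. The quadratic part of $M$ gives an arbitrary section of $\N(2)$, and its $2+2k\ge4$ zeros have a modulus.

So let $\G$ be finite. Then $C$ has multiplicity $d=5$. We treat at the same time the complete intersections in $\CC^3$ of multiplicity $d=4$. Let $x$ be an equation of $\G$ in $\tC$. The Hilbert function $(1,d-1,d,d,\dots)$ shows that $\m^2=x^2\O_{\tC}$, and that $\m/\m^2$ is a hyperplane in $x\O_{\tC}/x^2\O_{\tC}$. The Gorenstein property says that this hyperplane contains no non-zero submodule. Thus, in Rosenlicht's description by differentials,
\begin{equation}\label{Eros}
\O_C=\CC+\Big\{u\in x\O_{\tC}:\ \sum\operatorname{res}u\o=0\Big\},
\end{equation}
where $\o$ generates $x^{-2}\o_{\tC}$. Conversely, such data define such a curve, and their deformations give flat deformations of $C$. We have $\delta(C)=\delta(\tC)+d$, and the exponents are the pole orders of $\o$.

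Suppose $(\tC,\G)$ is quasi-homogeneous at each point, with Euler field $\eta$, and take $\o$ homogeneous. For a non-zero homogeneous $h\in\O_\G$, some $xh'h\o$ has a non-zero residue. So $h\o$ has negative weight. The fields $h\eta$ therefore act with open orbits on the connected set of generators $\o$ modulo $x$. Hence $(\tC,\G)$ determines $C$.

Write $[a]$ for a smooth point of $\tC$ at which $\G$ has degree $a$. Write $B_k$ for the curve $u^2=v^k$ with the divisor $v=0$. The point $[a]$ has exponent $2a$. A node with degrees $a,b$ has exponents $2a+1,2b+1$. A cusp with degree $a$ has exponent $2a+2$.

\emph{Non-simple curves.} For $d=4$, the types $B_2+B_2$ and $B_4+[2]$ are the curves
\[
(xy,z^2+x^4+y^4),\qquad(xy,z^2+x^6+y^3).
\]
Setting $xy=\e z$ deforms them to non-simple plane curves. We need three further adjacencies from $d=5$ to $d=4$.

First, \emph{$\Sigma+[1]$ deforms to $\Sigma$.} Let $C'=\{\sum a_ix_i=\sum b_ix_i=0\}$ have type $\Sigma$. Form the unprojection \cite{KM}: the matrix with first rows $(0,w,a)$ and $(-w,0,b)$, whose last block has the entries $x_3,-x_2,x_1$. Its curve has type $\Sigma+[1]$. Make the same construction with the coordinates centred at a point $P\in C'\setminus0$. The new curve is a graph over $C'$ near $x=0$, with $w(0)=O(|P|)$. So it has the singularity $C'$.

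Second, \emph{$B_2+[3]$ deforms to $B_2+B_2$.} Put $q=t^2-\e^2$. On the branch $[3]$, replace $x\O_{\tC}$ in (\ref{Eros}) by $\CC tq+q^2\CC\{t\}$, and take $\o=dt/q^3$. This is a family of subspaces of constant codimension. For $\e\ne0$ it describes a point $B_2$ that glues $t=\pm\e$.

Third, \emph{a cusp of degree 3 together with $[2]$ deforms to $B_4+[2]$.} Put $x=(t-\mu\e)q$ with $\mu^2=-1/3$. Use $\CC x+\CC x^2+q^3\CC\{t\}$ and $\o=dt/q^4$. The total residues of $x^2\o$ and $x^3\o$ vanish, so for $\e\ne0$ this describes a point $B_4$. The limit is $t^3\CC\{t^2,t^3\}$.

Now suppose $C$ is not in (4). There are four cases.
\begin{itemize}
\item $\tC$ has a point of multiplicity at least 3. This deforms to three lines in a plane. (In higher embedding dimension, pass first to five general lines in $\CC^4$ and then to four in $\CC^3$.) Keep $\G$ through the triple point. Its direction gives a cross-ratio.
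\item $\tC$ has a point $A_k$, $k\ge3$, at which $\deg\G>2$. This deforms to $u^2=v^4$ with the divisor $u=\l v^2$, and $\l^2$ is a modulus.
\item Otherwise, if $\delta(\tC)\ge2$, the data deform to $B_2+B_2+[1]$ or to $B_4+[2]+[1]$.
\item If $\delta(\tC)=1$, the exponents are $(3,3,6)$, $(9,3)$, $(6,6)$, $(12)$ or $(8,4)$. The first four deform to $B_2+[3]$, and the last is the third case above.
\end{itemize}
So $C$ is not simple.

\emph{Simplicity of (i) and (iii).} Nearby curves have multiplicity at most 5 and $\delta\le6$. Those of embedding dimension 4 have $\delta(\tC)\le1$, so they form finitely many classes.

A complete intersection in $\CC^3$ of multiplicity 5 and embedding dimension 3 deforms to a general $(xy+\text{cubic},xz+\text{cubic})$. This has five smooth branches, with tangents spanning $\CC^3$ and lying on two conics. So $\delta\ge4+2+1$, and it is not nearby.

A space curve with $d=4$ and $\delta\le6$ has $\delta(\tC)\le1$, or has type $B_k+[1]+[1]$, or has $\delta=6$ with exponents all divisible by 3 or all by 4. Likewise, a plane curve with $\delta\le6$ is ADE, or has $\delta=6$ and multiplicity sequence $(4)$ or $(3,3)$. In these two cases its exponents are all divisible by 3 or all by 4, respectively.

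A $\delta$-constant deformation has a simultaneous normalisation \cite{CL}. The polar divisor of a generator of the dualising sheaf specialises. So the exponents of $C$ are sums of exponents of the nearby curve. This excludes the divisible cases.

\emph{Simplicity of (ii).} These curves are given by (\ref{Emat}) with
\[
z=v^{j-1},\quad z'=v,\quad(a_1,a_2,b_1,b_2)=(u,y,x,u),\qquad j=k+2.
\]
The orbit of the linear part has codimension 1 (Step 1 of Section \ref{Simm}). Its normal space is spanned by the addition of $v$ to $m_{23}$. Multiplying by powers of $v$, we see that every deformation is obtained by adding constants and replacing $m_{23}$ by a polynomial in $v$.

For a fixed large $v$, two of the deformed Pfaffians express $x,y$ as affine functions of $u$, and a third is then quadratic in $u$. So the components on which $v$ is non-constant have total degree at most 2 over the $v$-line. The components in a fibre of $v$ have their points at infinity among three independent reduced points. They are therefore lines, conics or twisted cubics meeting with independent tangents.

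Thus a nearby germ is a union $C_1\cup C_2$. Here $C_1$ is empty, smooth or of type $A$, and $C_2$ is a union of at most three coordinate axes. They are glued along a scheme of length at most 2. There are countably many such curves. This proves (4).

\subsection{Suspensions of pairs}

The next lemma is used in this subsection and the following two.

\begin{lemma}\label{Loff}
Suppose $\G$ is finite, $\dim K_P=3$ on $\G$, and each $\Phi_P$ is non-singular or ADE. Then the nearby germs at points with $X\ne0$ form countably many classes.
\end{lemma}

\begin{proof}
Stable germs form finitely many classes, so suppose $T^1\ne0$. The scheme $\PP(T^1)$ is defined by $F$, its $\l$- and $z$-derivatives, and the $\l\cdot R_{pq}$. Away from $\G$ these equations force $X=0$. Near $P$ they say that $X$ lies in the $3\times3$ block and, when $x\ne0$, that the deformed $\Phi_P$ has a singular point. So $\PP(T^1)$ is finite. Hence $T^1$ is cyclic, and it is the Tjurina algebra of that point.

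The germ therefore has $c=1$ and matrix corank $n-2$. Its linear equation is induced by $X_{45}+\dots+X_{n-1,n}$, so it has maximal rank. The germ is presented by this form plus a function of $z$ with an ADE Tjurina algebra.
\end{proof}

\begin{lemma}
The module $T^1$ of the suspension (\ref{Esus}) is that of the pair, also in families.
\end{lemma}

\begin{proof}
Write $[q,r]_i$ for the class of $X_{qr}e_i$, taken to be zero if an index exceeds $n$. Let $a,a'\ge3$ be odd, let $b,b'\ge4$ be even, and let $i\in\{1,2\}$. The relations $R_{bq}$ and $R_{b+1,q}$ say that
\[
[q,b+1]_1=[q,b-1]_2,\qquad[q,b+2]_2=[q,b]_1.
\]
So $[a,a']_2$ and $[b,b']_1$ depend only on the sum of the indices, and they vanish by skew-symmetry. Hence $[a,a']_1=[b,b']_2=0$ as well.

Next, $R_{ia}$ gives $[i,a]_2=0$, and so $[i,a+2]_1=0$. Then $R_{3a}$ gives $[a,4]_2=0$ for $a\ge5$. Every chain $[a,b]_2=[a+2,b]_1=[a+2,b+2]_2$ reaches one of these terms or an index $n+1$. So all $[a,b]_i$ vanish. Finally, $R_{ib}$ gives $[i,b]_2=0$, and so $[i,b]_1=0$.

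Thus every $X_{qr}$ with an index above 3 annihilates $T^1$. Set these variables to zero and put $X_{12}=-h$. The remaining relations are
\[
(y,g,h)e_2,\qquad ge_1,\qquad(y,h)\,g_{y_j}e_1,\qquad\p(g,h)/\p z_j.
\]
These are the relations for the pair.
\end{proof}

The equivalence group of pairs is connected, and independence of the first two equations of $W$ is a Zariski open condition. So equivalent pairs have equivalent suspensions, and moduli of pairs remain moduli.

Apply the lemma to the linear pairs $(0,0)$ and $(y_2,0)$. It shows that every germ in Proposition \ref{Pdim}(i) with $c=2$ is a suspension. For $c=1$, the higher terms reduce to a function of $z$ and of the coordinates on $\Lambda^2K$. This is a suspension in which $h$ is a coordinate. The case $c=0$ is clear. Since $\Phi_P=t(X_{12}+h)+g$, Lemma \ref{Loff} applies whenever $g$ is ADE. It remains to find the simple pairs.

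If $Y$ is smooth, this is contact classification, and we get (a). Otherwise $g$ must be ADE. Put $Z=\{y=0\}$, of codimension $\rho$, and $g_0=g|_Z$. If $\rho=3$, then $g_0$ must be ADE.

Let $\rho=2$, so that $h\in\m^2$. The ideal $I_0=(g_0,h)$ is invariant, and so is the span of $g_0$ in $I_0/\m I_0$. For $m\ge3$, the singular members of the pencil of quadrics, together with this marked member, give at least four points on a line. So $m\le2$. If $m=2$ and $I_0$ contains neither a node nor a cusp, then $I_0\subset\ff_4$ for some direction. A pencil of quadratic forms in $(x,y^2)$ contains two squares and a member divisible by $y^2$, so the marked member again gives a modulus. Table 1 now yields the marked ideals listed in (b).

\emph{The transversal case.} Suppose $T_0Z$ meets the kernel of the Hessian of $g$ trivially. The splitting lemma gives $g=Q(u)+\g(v)$, with $Q$ non-degenerate and $Z\subset\{v=0\}$. In $u$-space, two Morse functions with the same class in $I_W/\m I_W$ differ by an element of $I_W\cdot(\p Q)$. By Moser's method they are related by a diffeomorphism preserving $W$. A unit multiplying $Q$ can be matched by scaling $v$, because $\g$ is quasi-homogeneous. So the types of $g$ and of the marked ideal determine the pair. This gives (b).

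\emph{The non-transversal case.} Let the $z_1$-axis lie in the kernel. If $g$ or $g_0$ has corank at least 2, a binary cubic together with this direction gives a cross-ratio. There is one exception: when $\rho=2$, the cubic of $g_0$ is defined only modulo $\m h$. In that case choose coordinates $u,v$ on $Z$ in which a general $h$ is $uv$ and the direction is $(1,1)$. The cubic is then $\alpha u^3+\beta v^3$, and $\alpha/\beta$ is a modulus.

So both coranks are 1, and $g=\sum_{i\ge2}z_i^2+g'(y,z_1)$. If $g'$ contains $z_1^3$, it reduces to $\sum y_i^2+z_1^3$ by changes preserving $Z$. Normalising $h$ on $g_0=0$ gives (c), or (d) with $a=3$.

Otherwise the principal part of $g'$ is $Q(y)+z_1^2l(y)+\alpha z_1^4$. The ratio $Q^{-1}(l):\alpha$ is a modulus if $\rho=3$, and also if $m=1$ and $h\in\m^3$. For $\rho=m=2$, adding $\e z_2$ to $h$ leads to the case $\rho=3$. In the remaining case $W$ is a tangent vector along the kernel of an $A$ singularity. This gives (d).

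\emph{Simplicity.} The conditions on $g$ and on $W$ are inherited by nearby pairs, as is transversality. A non-transversal pair near (c) again has $g$ and $g_0$ of type $A_2$. One near (d) again has $g$ of type $A$ and $W$ of length 2. So all nearby pairs are listed. This proves (5).

\subsection{Immersions}\label{Simm}

\begin{lemma}
Table 2 lists all ADE residual functions with $\nu\le5,3,2$ for $c=4,3,2$ respectively.
\end{lemma}

\begin{proof}
For $c=4$ use (\ref{Ebd}). For $\nu=1$ split off $tw_1$. Lines on ADE surfaces are treated by Jiang and Siersma \cite{JS}; we include the short argument.

Let $c=3$ and $\nu\ge2$, and let $q(w)\ne0$ be the quadratic part of $\Psi$. If $q$ contains $w_2^2$, split this square off. If it does not but is non-degenerate, the surface is $uv=t^j$, and scaling $u,v$ by units makes the line monomial. If $q=w_1^2$, then $\Psi$ is ADE only if it contains $tw_2^2$, or contains $w_2^3$ with $\nu=2$. In both cases the other monomials have higher weight. They lie in the ideal $(\Psi_t,w_i\Psi_{w_j})$ of the principal part, so they can be removed.

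Let $c=\nu=2$. Write the threefold as $uv=\g(t,w)$, with the line lying over $w=0$. Then $\min(\ord u,\ord v,\ord\g_w)=2$ on the line. The flow of $\g_w\p_v+u\p_w$ and a scaling let us take $v=t^2$. It follows that $\g\in(t^2,w)^2$. The flows of $a(t)(\g_w\p_u+v\p_w)$ move $w=0$ to any curve tangent to it. So only $\g$ and one of its tangent directions matter.
\end{proof}

All these functions are quasi-homogeneous with positive weights, in coordinates adapted to the line.

Let $\ell$ be as in Proposition \ref{Pdim}(ii), and put $\m=(X)$. Choose the chart $\l_c=1$ so that it contains $\G$. The assignment $\dot f\mapsto\l\cdot\dot f$ defines a map
\begin{equation}\label{Eloc}
\m T^1(f)\longrightarrow\bigoplus_{P\in\G}\m\O_P/(F,\p_tF,\l\cdot R_{pq})=\bigoplus_P(w)/(\Psi,\Psi_t,w_i\Psi_{w_j}).
\end{equation}

\begin{prop}\label{Ploc}
The map (\ref{Eloc}) is surjective. It is bijective if all the $\Psi_P$ are in Table 2.
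\end{prop}

\begin{proof}
\emph{Step 1: the linear case $f=\ell$.} Write the map as $Q\to\bigoplus Q_P$, graded by the degree in $X$. Here $Q_P=(w)/(t^\nu w,t^{\nu-1}w_1)$.

In degree 1, $Q_{P,1}$ is the contact normal space of the germ $(\CC^{c-1},P)\to\CC^3$ defining $\G$. Linear forms in $\l$ restrict onto $\O_\G$ if $c\le3$, and onto every proper quotient of $\O_\G$ if $c=4$. So the map is onto. The systems with the same type of $\G$ therefore have codimension $\sum\dim Q_{P,1}$. By Lemma \ref{Llin} they form one orbit. Hence the map is bijective in degree 1.

The hyperplane $\l_c=0$ misses $\G$, so $(\ell_1,\dots,\ell_{c-1})$ has an open orbit. Thus $Q=\m e_c$, and $Q_j$ is a quotient of $\operatorname{Sym}^jQ_1$. The operator $t_i$ on $Q_1$ sends $xe_c$ to $xe_i$. Both $(t_ix)x'$ and $x(t_ix')$ represent $xx'e_i$. So $Q_j$ is a quotient of $\operatorname{Sym}^j_{\CC[t]}Q_1=\bigoplus Q_{P,j}$. The map is therefore bijective in all degrees.

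\emph{Step 2: reduction to linear symmetries.} Form (\ref{Eloc}) over $\CC[[X,\e]]$ for $f_\e=f(\e X)/\e$. By Step 1 it is bijective modulo $\e$, and so it is surjective. By the snake lemma and Nakayama's lemma, it is injective if it is surjective on the elements killed by $\e$. Inverting $\e$ then gives the proposition.

The local elements killed by $\e$ are the classes of $(\sigma-\k)F_\e/\e$, where $\sigma F_0=\k F_0$. We may compute this module using $\Psi$. The symmetries of $t^\nu w_1$ are generated in degree zero, by $t\p_t$, $w_1\p_{w_1}$ and the $w_i\p_{w_j}$ with $j\ge2$. By Step 1, global polynomials supply all the coefficients of positive degree. So it suffices to realise the classes of degree-zero local symmetries by symmetries of $\ell$.

Call $\sigma$ \emph{negligible} if it is the lowest-order part of a symmetry of $F$. Its class is then zero. In split coordinates, the following are negligible and have $\Delta|_\G=0$:
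\begin{itemize}
\item the symplectic algebra of the non-degenerate block;
\item the symmetries that mix the two blocks;
\item the degree-zero multiples of the lowest parts of the fields $\Phi\p_a$ and $\Phi_a\p_b-\Phi_b\p_a$.
\end{itemize}
Subtracting them reduces $\sigma$ to the extension of a symmetry of $t^\nu w_1$. Its class depends only on the data
\[
\theta\bmod t^\nu,\qquad\k\bmod t^\nu,\qquad\dot w_j\in Q_{P,1}\quad(j\ge2).
\]
If $\eta$ is the Euler field of $\Psi$, then every $t^i\eta$ is negligible. By (\ref{Ediv}), $\Delta(t^i\eta)$ is a positive multiple of $t^i$ plus higher terms. So it suffices to realise the data with $\Delta|_\G=0$.

\emph{Step 3: the global symmetries.} For $c=4$, such data are determined by $\theta\in\operatorname{Der}\O_\G$. Lemma \ref{Llin}(c) realises $\theta$. Subtracting a scalar symmetry makes the constant $\Delta$ zero.

For $c\le3$ we first realise $(\theta,\k)$, which is an infinitesimal automorphism of $(\G,\O(1))$. If $\G$ has length $c$, it comes from $\mathfrak{gl}_c$ and lifts by Lemma \ref{Llin}. We adjust $\Delta$ by the symmetry that acts as $+1$ and $-1$ on the two isotropic parts of the Kronecker block, or on $B$ and $A$. This symmetry has $\alpha=0$ and $\Delta=2$.

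For the shorter schemes with $c=3$, use the nets of Lemma \ref{Llin}(b). Write the two-point net as $(X_{12},X_{34},X_{15}+X_{35}+X_{24})$. Diagonal matrices scale the three forms with independent weights $d_i$. The constant $\Delta$ equals $d_1+d_2$ for one point, $2d_3$ for two points, and $2d_1$ for the double point. In each case it is independent of the weights on the span of $\G$. For the double point, the operation $X_{j2}\mapsto X_{j2}+X_{j3}$ also gives $\k=t$.

It remains to realise the data with $\theta=\k=\Delta=0$. For $c=3$ these are $\dot w_2=b(t)w_1$, with $b$ taken modulo $t^{\nu-1}$. For the double point use $X_{j5}\mapsto X_{j5}+X_{j4}$.

For length 3, identify $A$ and $B$ with binary forms of degrees 1 and 2. The net consists of the pairings $(a,b)\mapsto\l(ab)$, where $\l$ annihilates a cubic $P$. Where $P=l^2l'$, the $w_1$-direction is $l\wedge ll'$. For a linear form $h$, the map $a\mapsto ha$ is a symmetry, and it gives $b=h\wedge l'$. These functions span all the required $b$. For example, if $P=u^3$, then $l=u-tv$ and $l'=u+2tv$ modulo $t^2$.

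For $c=2$, the Jordan part has the automorphisms $SL_2(\O_\G)$, which act on $(w_2,w_3)$. If $\nu=2$ we also need $\dot w_j=b_jw_1$ with constant $b_j$. Let $u_0+tu_1$ and $v_0+tv_1$ be kernel vectors of $\ell_P+t\ell'$ modulo $t^2$, in the Kronecker and Jordan blocks respectively. Use $\ell'$ to turn $u_0v_1+u_1v_0\in S^2\CC^n$ into an endomorphism. It preserves both forms. On the Jordan part of $K_P$ it acts as $\ell'(v_1,\cdot)u_0$, which gives the required $b_j$.
\end{proof}

We now prove (6). Suppose some $\Psi_P$ is not ADE. For $c=4$, surjectivity realises a boundary modulus. For $c\le3$, constants also supply $1,\dots,t^{\nu-1}$. So every deformation of the function $\Psi_P$ occurs, and with it a modulus.

Next fix $\ell$ and a collection from Table 2. Reduction degree by degree maps the jets of $f$ onto the jets in $\bigoplus Q_{P,\ge2}$. By Step 1, this map is an iterated affine bundle. The normal forms in a given class form an irreducible set, because the stabiliser of $t^\nu w_1$ is connected. So the jets with the given collection form a non-empty connected set. By Proposition \ref{Ploc}, $\tau$ is constant on this set and every velocity along it vanishes in $T^1$. It is therefore a single class.

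Nearby germs at $X=0$ again have ADE residual functions, and their scheme $\G$ is curvilinear and no longer than before. Lemma \ref{Loff} covers the other points. So these germs are simple.

\subsection{Maps of rank 7 in eight parameters}

By Lemma \ref{Llin} and Step 1, the germs of Proposition \ref{Pdim}(iii) have the form (\ref{E8}). Put $g_0=g(0,z)$. Then $h_1,h_2,g_0\in(z^2)$, and $\G$ is empty exactly when $g_w(0)\ne0$.

Diagonal matrices depending on $z$ multiply $h_1,h_2,g,w$ by units $u_1,u_2,u_3,u_1u_2/u_3$. The relations $R_{34}$ and $R_{32}$ give $we_1=we_2=0$ in $T^1$. Hence we may apply to $g$ alone the changes with velocities $wg$, $wg_z$ and $w^2g_w$.

The relation $R_{14}$ gives $X_{45}e_3=0$. Then $R_{25}+R_{43}$ gives
\begin{equation}\label{Eflow}
g_0e_2+h_1g_we_3=0.
\end{equation}
Its flow shifts $w$ by $a(z)h_1$ and adds $\int_0^ag(uh_1,z)\,du$ to $h_2$. Also $R_{24}$ and $R_{31}$ give $X_{12}e_1=X_{34}e_1$, while $R_{52}$ and $X_{12}R_{53}$ give $X_{12}X_{34}e_1=0$. So $h_2^2e_1=0$. The symmetry $i\mapsto6-i$ interchanges $h_1$ and $h_2$ in all these statements. In particular, $h_2$ matters only modulo $h_1^2$.

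Take the third component of a deformation. Set $X_{23}=-h_1$, $X_{34}=-h_2$, $X_{24}=w$, and all other entries to zero. This maps $T^1$ onto
\[
\CC\{w,z\}/(g,g_z,wg_w,h_1g_w,h_2g_w).
\]
So the boundary modulus of $g$ survives if $g\in\m^3$. It also survives if $g\in(w,z^2)^2$ and $h_1,h_2\in(z^3)$. We exclude these two cases.

Suppose $g_w(0)=0$ and $g_0$ divides $h_1$ and $h_2$. By the implicit function theorem, the two flows remove $h_2$ and then $h_1$. What remains is the boundary classification (\ref{Ebd}) of $g$, which gives the second line of (7).

Otherwise we may assume that $h_1$ has order $k$ and divides $h_2$ and $g_0$, with $\ord g_0>k$ if $g_w(0)=0$. Suppose $g$ contains $w$ or $wz$. The flow (\ref{Eflow}) makes $g_0=0$, and we then normalise $g$ to $w$ or $wz$. The three units $u_i$ give the first two series.

In the remaining case $g$ contains $w^2$, and $k=2$. The flow removes $g_w(0,z)$, and we reach $g=w^2u(z)+g_0$. Let $j=\ord g_0$ and $l=\ord h_2$. If $l\ge4$ we may remove $h_2$. For $l=2,3$, the three units and a change of $z$ normalise all four coefficients provided that $3j\ne2(2+l)$. This inequality always holds, and we obtain the third series.

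The two excluded conditions are closed. At a nearby point with $X=0$, the germ is again of the present kind, or it is an immersion with $c=2$ and $\G$ of length at most 1. In both cases $\Phi_P$ is stably equivalent to a deformation of $g$, so the germ is listed. Lemma \ref{Loff} covers the other points. This proves (7) and completes the proof of Theorem \ref{Tmain}.

\section{Comparison with even size}\label{Seven}

In even size, a germ that is simple among germs of its own matrix corank is simple, and every simple germ has a quasi-homogeneous representative \cite{BGH}. Both statements fail in odd size.

First, take a two-parameter germ of size $2k+1$ with general linear part. Its Pfaffian ideal is $\m^k$. The relations $y\e_1=0$, $x\e_i=y\e_{i+1}$, $x\e_k=0$ give $\m\Lambda^2E=0$, so $\pi=0$. These germs therefore form a single open class among the germs of their matrix corank. For $k\ge4$ they satisfy (N1), and are not simple.

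Second, the simple germ (\ref{E8}) with $(h_1,h_2,g)=(z^2,z^2,w^2+z^3)$ is not quasi-homogeneous in any coordinates. The five-dimensional symmetry algebra of its linear part is spanned by the diagonal symmetries and the two nilpotent ones behind (\ref{Eflow}). Suppose an Euler field has diagonal weights $d_1,d_2,d_3$ and weight $\zeta>0$ on $\ker dM$. The vector $f(0,z)=z^2(1,1,0)+\cdots$ forces $d_1=d_2=2\zeta$. The form $q_P=w^2$ forces $d_3=2(d_1+d_2-d_3)$, so $d_3=8\zeta/3$. The cubic term of $\Phi_P$ forces $d_3=3\zeta$, a contradiction.

\end{document}
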